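# BEL-configurations by dualising one diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavrauw and Sheekey found the multiplication of the presemifield of a BEL-configuration, showed that every polarity transposes it, and characterised the symplectic case. We give a one-page proof of these results using only elementary linear algebra. Multiplication by a scalar is a composite U → V → V → V/W, and all the statements about polarities follow by dualising this composite. We also correct an interchange of left and right in the original statements, and show by an example of order 81 that the correction is necessary.

## 1. Previous results and what is new

Ball, Ebert and Lavrauw [BEL] constructed semifield spreads from a Desarguesian spread and two subspaces of V(rn,q). They showed that every finite semifield arises in this way, with an explicit multiplication for r = n.

The main result of Lavrauw and Sheekey [LS] has three parts, numbered here as in the arXiv version:

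- an explicit multiplication for every r (Theorem 3);
- the effect of an arbitrary polarity (Lemma 4 and Theorems 5–7);
- a characterisation of the symplectic case (Theorem 8).

Theirs is the only proof I know. The sequel [LS2] quotes the first two parts without reproving them.

**The new proof.** The first part below is the quotient calculation of [LS], done without coordinates. In that form it makes the separate arguments for the second part unnecessary, and it gives the third part directly.

| Step | In [LS] | Here |
|---|---|---|
| The polar spread is Desarguesian | Separate cases r = 2 and r > 2; counting and a quoted characterisation of Desarguesian spreads | Annihilators of invariant subspaces are invariant |
| The BEL property is preserved | An incidence and dimension argument | The dual of diagram (1) |
| The polarity is immaterial | Reduction to a trace form | The same dual diagram |
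| The result is the transpose | Two computations with adjoints | The same dual diagram |
| Symplectic characterisation | The polarity theorem, the correspondence with commutative semifields, and linearised polynomials | Direct expansion of a symmetric form |

The proof uses no result from the literature on semifields or spreads. It also exhibits the alternating form in the symplectic case, where [LS] appeals only to self-duality.

Three of the ideas are borrowed. Viewing a presemifield as a pairing of three different spaces is the tensor viewpoint of [Kn, La2]. The link between symplectic spreads and symmetric forms is standard [Ka]. Decomposing a symmetric form into squares is also a step in [LS].

**The correction.** A presemifield has two spreads, one from its right multiplications and one from its left multiplications. The convention in [LS] is to use right multiplications, but the last step in the proof of their Theorem 3 produces left multiplications. Their arguments for Theorems 7 and 8 concern the right spread. We keep the two spreads apart and add no hypothesis. Section 4 shows that Theorems 3, 7 and 8 are false if the two are identified.

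Section 5 treats the separate isotopy criterion [LS, Theorem 9]. The main proof does not depend on Sections 4 and 5.

## 2. Definitions and statement

Let K = 𝔽_q and F = 𝔽_{qⁿ}, and let tr: F → K be the trace. Linear algebra is over K unless stated otherwise. We write A\* for a dual space, T\* for a dual map, and M⁰ for an annihilator.

**Spreads.** Let A and C have dimension n. A *spread set* is an n-dimensional subspace 𝒞 of Hom(A,C) whose nonzero members are invertible. For a ≠ 0, the map T ↦ Ta from 𝒞 to C is injective, hence bijective. So the graphs of the members of 𝒞, together with 0 ⊕ C, form a spread Σ(𝒞) of A ⊕ C.

Two spreads are *equivalent* if a semilinear bijection carries one to the other. A *semifield spread* is a spread equivalent to some Σ(𝒞). Thus, as in [LS], K lies in the centre of the semifield. Taking K to be the prime field covers all finite semifields.

The *dual* of a spread consists of the annihilators of its members. The graph of T has annihilator {(−T\*γ, γ) : γ ∈ C\*}, so the dual of Σ(𝒞) is equivalent to Σ({T\* : T ∈ 𝒞}). A spread is *symplectic* if its members are totally isotropic for some nondegenerate alternating form.

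**Presemifields.** A *presemifield* is a bilinear map ∘: A × B → C of n-dimensional spaces with no zero divisors. An *isotopy* is a triple of bijections, semilinear for a common automorphism of K, that carries one product to another.

The maps R_b: a ↦ a∘b form a spread set, and so do the maps L_a: b ↦ a∘b. They give the *right spread* and the *left spread*. Isotopies induce equivalences of both.

The *transpose* is the presemifield C\* × B → A\* whose right multiplications are the maps R_b\*. Its right spread is therefore dual to the original right spread.

**Configurations.** Let V be an r-dimensional F-space. Its one-dimensional F-subspaces, called *F-lines*, form a Desarguesian spread 𝒟. We regard the F-structure as given along with 𝒟.

Let U and W be K-subspaces of V with dim U = codim W = n. The triple (𝒟,U,W) is a *BEL-configuration* if no F-line meets both U and W nontrivially.

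To form the *BEL spread*, embed V in an F-space Fv ⊕ V. Then take the images modulo W of the F-lines Fz, for 0 ≠ z ∈ Kv + U.

For a polarity ρ of the K-space V, put

$$\mathcal D_\rho=\{H^\rho : H\text{ is an }F\text{-hyperplane of }V\}.$$

On V = Fʳ, let ⊥ be the polarity of the form tr(u·u′), where u·u′ = Σ uᵢu′ᵢ.

**Theorem.** *Define the product of (𝒟,U,W) by*

$$U\times F\to V/W,\qquad u\circ y=yu+W.$$

**(a)** *The triple is a BEL-configuration if and only if its product is a presemifield. The BEL spread is then the left spread of this presemifield.*

*For V = Fʳ, write U = {(f₁(x),…,f_r(x)) : x ∈ F} and W = {(x₁,…,x_r) : Σ gᵢ(xᵢ) = 0} with fᵢ, gᵢ ∈ End_K(F), as is always possible. Then the product is isotopic to*

$$(x,y)\mapsto\sum_{i=1}^r g_i\bigl(f_i(x)y\bigr).$$

**(b)** *For every nondegenerate polarity ρ, the set 𝒟_ρ is a Desarguesian spread. The triple (𝒟_ρ, W^ρ, U^ρ) is a BEL-configuration if and only if (𝒟,U,W) is. Its presemifield is then isotopic to the transpose of that of (𝒟,U,W).*

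*In particular, up to equivalence, the two right spreads are dual, and the BEL spread of the new triple does not depend on ρ.*

**(c)** *A semifield spread is symplectic if and only if it is equivalent to the right spread of a BEL-configuration (𝒟,U,U^⊥) in Fʳ, for some r.*

## 3. Proof of the theorem

Right multiplication by y ∈ F is the composite

$$R_y:\quad U\hookrightarrow V\xrightarrow{\ y\ }V\twoheadrightarrow V/W.\tag{1}$$

**(a)** The BEL condition says that yu ∉ W for all nonzero y ∈ F and u ∈ U. This is exactly the absence of zero divisors.

Identify Fv ⊕ V with F ⊕ V. Modulo W, the F-line through (1,u) becomes {(y, yu+W) : y ∈ F}, the graph of L_u. For u ≠ 0, the F-line through (0,u) becomes 0 ⊕ V/W, because L_u is bijective. These are the members of the left spread.

Finally, take any injection f: F → Fʳ with image U and any surjection g: Fʳ → F with kernel W, both K-linear. They identify U and V/W with F. The product becomes g(y f(x)), which in components is the stated formula.

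**(b)** Make V\* an F-space by (yλ)(v) = λ(yv). A K-subspace of V is F-invariant if and only if its annihilator is. By dimension, the annihilators of the F-hyperplanes of V are therefore exactly the F-lines of V\*.

Let β be the form of ρ, linear in its first variable. The semilinear bijection V → V\* given by v ↦ β(·,v) sends M^ρ to M⁰ for every subspace M. It therefore carries

$$(\mathcal D_\rho,\,W^\rho,\,U^\rho)\quad\text{to}\quad(\{F\text{-lines of }V^*\},\,W^0,\,U^0).$$

Hence 𝒟_ρ is Desarguesian, with the F-structure pulled back from V\*, and the two triples have isotopic products. (In the hermitian case, first extend the companion automorphism from K to F.)

Now dualise (1), using (V/W)\* = W⁰ and U\* = V\*/U⁰:

$$R_y^*:\quad W^0\hookrightarrow V^*\xrightarrow{\ y\ }V^*\twoheadrightarrow V^*/U^0.$$

This is diagram (1) for the pair (W⁰,U⁰). Since R_y is invertible exactly when R_y\* is, one triple is a BEL-configuration exactly when the other is. The new product is the transpose by definition.

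**(c)** Regard maps A → A\* as bilinear forms on A. Give A ⊕ A\* the nondegenerate alternating form

$$\bigl((a,\alpha),(a',\alpha')\bigr)\mapsto\alpha(a')-\alpha'(a).\tag{2}$$

The subspace 0 ⊕ A\* is totally isotropic. The graph of T: A → A\* is totally isotropic if and only if T is symmetric.

If W = U^⊥, the trace form identifies V/W with U\*. Then R_y becomes the symmetric form

$$(u,u')\mapsto\operatorname{tr}(y\,u\cdot u').\tag{3}$$

So the right spread is symplectic.

Conversely, let Σ(𝒞) in A ⊕ C be symplectic for a form ω. Its members A and C are totally isotropic, so c ↦ ω(c,·) identifies C with A\* and ω with (2). Thus 𝒞 consists of symmetric forms on A. Parametrise it K-linearly as {B_y : y ∈ F}.

In every characteristic, the symmetric forms on A have a basis of forms λ_k(a)λ_k(a′): take the λ_k to be the coordinate functions and the sums of two distinct coordinate functions. Every linear functional on F is y ↦ tr(cy) for some c ∈ F. Hence

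$$B_y(a,a')=\sum_k\operatorname{tr}(c_ky)\,\lambda_k(a)\lambda_k(a'),\qquad c_k\in F.$$

More than half the elements of F are squares, so each c_k is a sum of two squares. After splitting each term in two, we may assume c_k = s_k². Define f: A → Fʳ by f(a) = (s_kλ_k(a))_k, where r is the number of terms. Then

$$B_y(a,a')=\operatorname{tr}\bigl(y\,f(a)\cdot f(a')\bigr).$$

Since B₁ is nondegenerate, f is injective. Put U = f(A). By (3), f identifies the right multiplications of (𝒟,U,U^⊥) with the B_y. So this triple is a BEL-configuration by (a), and its right spread is equivalent to Σ(𝒞). ∎

## 4. Why left and right must be distinguished

Sections 4 and 5 use Albert's theorem [A] in its standard matrix form:

> Two spread sets 𝒞, 𝒞′ ⊂ Mₙ(K) give equivalent spreads if and only if 𝒞′ = P𝒞^σQ for some P, Q ∈ GLₙ(K) and σ ∈ Aut K.

Consequently the sizes of {X : X𝒞 ⊂ 𝒞} and {X : 𝒞X ⊂ 𝒞} are invariants of the spread. Passing to the dual spread interchanges them.

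Take K = 𝔽₃, A = 𝔽₉² and a nonsquare j ∈ 𝔽₉. Dickson's commutative semifield on A has identity (1,0) and product

$$(a,b)\star(c,d)=\bigl(ac+j(bd)^3,\ ad+bc\bigr).$$

Let M_z(x) = z⋆x and ℳ = {M_z : z ∈ A}. We show that Σ(ℳ) is not equivalent to its dual.

For t ∈ 𝔽₉ we have z⋆(tx) = (tz)⋆x. So at least nine maps X satisfy ℳX ⊂ ℳ.

Now suppose Xℳ ⊂ ℳ. Since ℳ contains the identity, X = M_z for some z = (c,d). Put e = (0,1). Evaluating at (1,0) shows that M_zM_e = M_{z⋆e}, so z⋆(e⋆x) = (z⋆e)⋆x for all x.

- Taking x = (t,0) with t ∉ 𝔽₃ gives jd³t³ = jd³t, so d = 0.
- Taking x = e then gives jc = jc³, so c ∈ 𝔽₃.

There are thus only three such X, and Σ(ℳ) is not self-dual.

The symmetric forms γ(x⋆x′), for γ ∈ A\*, form a spread set. Identify A\* linearly with 𝔽₈₁ and apply the proof of (c). We obtain a BEL-configuration (𝒟,U,U^⊥) with product (x,γ) ↦ M_x\*γ. Its left multiplications are the maps M_x\*. By (a), its BEL spread is the dual of Σ(ℳ), and so is not self-dual.

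It follows that three statements of [LS] fail when read literally:

- Theorem 7 fails, because ⊥ fixes this configuration but its BEL spread is not self-dual.
- Theorem 8 fails, because a symplectic spread is self-dual.
- Theorem 3 fails, because the right spread is symplectic and the BEL spread is not.

One can still write down a configuration for the dual of the BEL spread itself, by the existence construction of [BEL]. For any spread set 𝒞 ⊂ End_K(F), take

$$V=\operatorname{End}_K(F),\quad (yh)(x)=h(yx),\quad U=\mathcal C,\quad W=\{h:h(1)=0\}.$$

Evaluation at 1 identifies the product with (h,y) ↦ h(y), so the BEL spread is Σ(𝒞). Apply this to the spread set {L_u\*}, identifying its source and target with F.

## 5. The isotopy criterion

The following statement, [LS, Theorem 9], holds as printed.

**Proposition.** *Let r = n, and suppose that W contains no F-line. Let (𝒟,U,W) and (𝒟,U′,W) be BEL-configurations. The BEL spread of the second is equivalent to that of the first, or to its dual, if and only if some element of ΓL(n²,q) maps U to U′ and stabilises*

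$$\widetilde W=\{yw : 0\ne y\in F,\ 0\ne w\in W\}.$$

*Proof.* Following [La1, LS], send v ∈ V to the map y ↦ yv + W. The kernel is {v : Fv ⊂ W} = 0, so this is an isomorphism V → Hom(F,V/W) ≅ Mₙ(K). It sends W̃ onto the nonzero singular matrices. By (a), it sends U and U′ to the spread sets of the two BEL spreads. Now apply Albert's theorem and the lemma below. ∎

The lemma is the finite case of a theorem of Dieudonné [D], which [LS] uses without proof. We prove it using spread sets. A related use of duality appears in [R], and the last paragraph of the proof is the classical argument for maps preserving rank one.

**Lemma.** *The semilinear bijections Φ of Mₙ(K) that preserve the set of singular matrices are the maps X ↦ PX^σQ and X ↦ P(X^σ)ᵀQ, with P, Q invertible and σ ∈ Aut K.*

*Proof.* These maps preserve singularity. For the converse we may assume that n ≥ 2 and, after removing σ, that Φ is linear. Pair matrices by ⟨Z,X⟩ = trace(ZᵀX).

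*Claim: a nonzero Z is orthogonal to some spread set if and only if its rank k is at least 2.*

If Z = abᵀ, then ⟨Z,X⟩ = aᵀXb. This cannot vanish on a spread set 𝒞, since 𝒞b = Kⁿ.

For k ≥ 2 it suffices to treat one matrix of rank k, because the property is invariant under Z ↦ PZQ. Identify Kⁿ with F and regard X as a bilinear form on F. Then Z = Σ aᵢbᵢᵀ pairs with X to give Σ X(aᵢ,bᵢ). The forms (a,b) ↦ tr(yab), for y ∈ F, form a spread set. So we need two independent lists a₁,…,a_k and b₁,…,b_k with Σ aᵢbᵢ = 0 in F.

Since |F| > 2, there are nonzero c₁,…,c_k ∈ F with sum zero. Choose the aᵢ successively and put bᵢ = cᵢ/aᵢ. At each step, independence of the two lists excludes at most 2(qⁿ⁻¹ − 1) < qⁿ − 1 nonzero values of aᵢ. This proves the claim.

The map Φ permutes the spread sets, so by the claim its adjoint Ψ permutes the matrices of rank one.

Two rank-one matrices whose sum has rank at most one share their row space or their column space. Hence the maximal subspaces of matrices of rank at most one form two families, a ⊗ Kⁿ and Kⁿ ⊗ b. Two distinct such subspaces meet trivially exactly when they lie in the same family. After transposing if necessary, Ψ therefore preserves each family. After multiplying on both sides by invertible matrices, it fixes every eᵢ ⊗ Kⁿ and every Kⁿ ⊗ e_j. Thus Ψ(E_ij) = m_ij E_ij for nonzero scalars m_ij. The matrix (m_ij) is the image of the all-ones matrix, so it has rank one, say m_ij = sᵢt_j. Then Ψ is multiplication on both sides by diagonal matrices. So the original Ψ, and hence Φ, has the stated form. ∎

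**Remark.** The operation for r = 2 in [LS, Theorem 12] already has a short explanation; see [CMP]. Let ε be the polarity of tr(u₁v₂ − u₂v₁). Every F-line ℓ satisfies ℓ^ε = ℓ, so (U ∩ ℓ)^ε = U^ε + ℓ. Hence U and U^ε meet the same F-lines, and replacing U by U^ε preserves the BEL property.
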